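# Periods and Hepp Bounds in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of O. Schnetz that the Feynman period $P(G)$ of a primitive graph is at most its Hepp period $H(G)$. For $\phi^4$ graphs with $\ell\ge4$ loops we also prove $P(G)\ge(2/3)^{\ell-2}H(G)$. Both exponential rates are optimal, the first among all primitive graphs and the second among $\phi^4$ graphs. The bounds extend to arbitrary edge weights and dimensions.

## 1. Introduction

Renormalizing a quantum field theory requires the calculation of numbers: every primitive logarithmically divergent graph $G$ contributes its period $P(G)$ to the $\beta$ function. In $\phi^4$ theory, exact methods have given the $\beta$ function to seven loops [13]. Their cost rises steeply with the loop order $\ell$, so one also wants estimates that hold for all graphs.

The Hepp bound $\mathcal H(G)$ is the rational number obtained by keeping only the largest monomial of the graph polynomial in the period integral. It was studied by E. Panzer [11]. It satisfies
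$$\tau(G)^{-2}\,\mathcal H(G)\le P(G)\le\mathcal H(G),$$
where $\tau(G)$ is the number of spanning trees; refinements are discussed in [11]. The Hepp bound underlies a sampling algorithm for Feynman integrals [4], and a tropical $\phi^4$ theory whose $\beta$ function is known to 400 loops [3]. Its close correlation with the period is an empirical observation [2, 11].

In [13, Sect. 3.8], Schnetz introduced the Hepp period $H(G)=2^{-\ell}\mathcal H(G)$ and conjectured that $P(G)\le H(G)$. We know of no earlier proof. Here we prove the conjecture and show that no exponential improvement holds for all primitive graphs. For $\phi^4$ graphs with $\ell\geq4$ we obtain
$$\left(\tfrac23\right)^{\ell-2}H(G)\le P(G)\le q^{\ell}H(G)$$
with an absolute constant $q<1$. The base $2/3$ is attained asymptotically by expanders of large girth (see Thm. 2.1).

The method is to deform the dimension to zero. Along the way, the logarithmic derivative of the period is the mean entropy of a random spanning tree (Sect. 3). We bound this entropy by sums over single edges. The terms of these sums are then controlled by an exact integration and by conformal symmetry (Sect. 4).

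## 2. General idea

Let $G$ be a connected graph without self-loops, with vertex set $V$ and edge set $E$. We write $n=|V|$, $N=|E|\ge2$ and $\ell=N-n+1$. The dimension $d=2D$ is any positive real number. An edge $e$ has a weight $a_e>0$ and stands for the position space propagator $\|x-x'\|^{-2a_e}$. For $\gamma\subseteq E$ put
$$\omega(\gamma)=D\operatorname{rk}\gamma-\sum_{e\in\gamma}a_e,$$
where $\operatorname{rk}\gamma$ is the size of a maximal forest in $\gamma$.

We call $G$ *primitive* if $\omega(E)=0$ and $\omega(\gamma)>0$ for all $\emptyset\ne\gamma\subsetneq E$. All graphs $G$ below are primitive. Then $a_e<D$. Since $\omega$ is additive over blocks, $G$ has no cut vertex and no bridge.

Give each edge a conductance $c_e=\exp y_e$. Let $\Psi=\sum_T\prod_{e\in T}c_e$, summed over spanning trees, and let $\Psi^{\rm tr}$ be the largest term of this sum. Define
$$I(G)=\int\frac{\exp(a\cdot y)}{\Psi^{D}}\,dy,\qquad I^{\rm tr}(G)=\int\frac{\exp(a\cdot y)}{(\Psi^{\rm tr})^{D}}\,dy .$$
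The integrals are over $\mathbb R^E/\mathbb R(1,\dots,1)$, that is, one $y_e$ is set to zero. With $\gamma_t=\{e:y_e>t\}$, Kruskal's algorithm gives
$$D\log\Psi^{\rm tr}-a\cdot y=\int_{\mathbb R}\omega(\gamma_t)\,dt. \tag{1}$$
Hence both integrands decay exponentially. Moreover, $I^{\rm tr}$ is the sum of $\prod_{k=1}^{N-1}\omega(\{e_1,\dots,e_k\})^{-1}$ over all orderings of $E$.

By *four dimensions* we mean $D=2$ and all $a_e=1$. Then $N=2\ell$, and $G$ is simple if $\ell\ge2$. The substitution $\alpha_e=1/c_e$ gives the usual parametric integrals [11, 12], so that
$$I(G)=P(G),\qquad I^{\rm tr}(G)=\mathcal H(G)=2^\ell H(G).$$
The last equality follows by unfolding the recursion that defines $H$ in [13]. A *$\phi^4$ graph* is a primitive graph in four dimensions with all degrees at most four.

**Theorem 2.1.** *In four dimensions the following hold.*

1. *Every primitive graph satisfies $2^{-\ell}H(G)\le P(G)\le H(G)$. The upper bound is strict for $\ell\ge2$.*
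2. *For every $m\ge3$ there is a primitive graph with $\ell=m^2$ and $P(G)\ge(6m)^{-m-1}H(G)$. Along this family $(P/H)^{1/\ell}\to1$.*
3. *There is a constant $q<1$ such that every $\phi^4$ graph with $\ell\ge4$ satisfies $(2/3)^{\ell-2}H(G)\le P(G)\le q^\ell H(G)$.*
4. *There is a sequence of $\phi^4$ graphs with $\ell\to\infty$ and $(P/H)^{1/\ell}\to2/3$.*

For general weights put
$$\sigma_D(a)=\frac{\Gamma(1+a)}{\Gamma(1+D)^{a/D}},\qquad \rho(a)=\frac{\sigma_D(D-a)\,\sigma_{2D}(a)}{\sigma_{2D}(2D-a)},\qquad \kappa_x=2D-\sum_{e\ni x}a_e .$$
The number $\kappa_x$ is the weight of the edge from $x$ to $\infty$ in the completion of $G$ [12]. We have $\sum_x\kappa_x=2D$.

**Theorem 2.2.** *Every primitive weighted graph satisfies*
$$\prod_e\sigma_D(a_e)\,\sigma_D(D-a_e)\ \le\ \frac{I(G)}{I^{\rm tr}(G)}\ \le\ \prod_e\sigma_D(a_e). \tag{2}$$
*If all $\kappa_x\ge0$, then for every vertex $r$*
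$$\frac{I(G)}{I^{\rm tr}(G)}\ \ge\ \prod_{e\ni r}\sigma_D(a_e)\prod_{e\not\ni r}\rho(a_e). \tag{3}$$

In four dimensions $\sigma_2(1)=2^{-1/2}$ and $\rho(1)=3^{-1/2}$, so (2) gives the inequalities in Thm. 2.1(1). A $\phi^4$ graph with $\ell\ge4$ has a vertex $r$ of degree four. With this choice, (3) is the lower bound in Thm. 2.1(3).

**Example 2.3.** The eight loop graph $P_{8,31}$ has $\mathcal H=536760$ [11]. Theorem 2.1 gives $184<P<2097$. The known value is $460.088\ldots$ [13].

The proofs use the random spanning tree with $\Pr(T)=\prod_{e\in T}c_e/\Psi$. Its edge probabilities are $\mu_e=\Pr(e\in T)\in(0,1)$, and its entropy is
$$S=-\sum_T\Pr(T)\log\Pr(T)=\log\Psi-\mu\cdot y\ \in[0,N\log2].$$
Standard facts on spanning trees and electrical networks can be found in [8, Chapters 2 and 4].

## 3. Entropy

### 3.1. Interpolation in the dimension

For $0<s\le1$ let $\langle\cdot\rangle_s$ be the expectation in the probability measure proportional to $\exp(s\,a\cdot y)\Psi^{-sD}dy$. This is the period integrand in dimension $sd$ with weights $sa_e$. The limit $s\to0$ is Panzer's tropical limit [11].

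**Lemma 3.1.**
$$\log\frac{I(G)}{I^{\rm tr}(G)}=-D\int_0^1\langle S\rangle_s\,ds. \tag{4}$$

*Proof.* Let $F_s(x)$ be $s\log\Psi$, evaluated at $y=x/s$. Put $J(s)=\int\exp(a\cdot x-DF_s(x))\,dx$. We have $\partial_sF_s=\log\Psi-\mu\cdot y=S$, which is bounded and non-negative. As $s\to0$, the function $F_s$ decreases to $\log\Psi^{\rm tr}$ at $y=x$. Dominated convergence gives $J(0+)=I^{\rm tr}$ and $J'/J=-D\langle S\rangle_s$. Finally $J(1)=I$. ∎

### 3.2. Single edges

We write $\mathrm{Beta}(\alpha,\alpha')$ for the law on $(0,1)$ with density proportional to $x^{\alpha-1}(1-x)^{\alpha'-1}$.

**Lemma 3.2.** *Under $\langle\cdot\rangle_s$ the variable $\mu_e$ has law $\mathrm{Beta}(sa_e,s(D-a_e))$. It is independent of the ratios of the other conductances.*

*Proof.* Fix the other conductances. Then $\Psi=\Psi_{G\setminus e}(1+z)$ with $z=c_e\Psi_{G/e}/\Psi_{G\setminus e}$, and $\mu_e=z/(1+z)$. The conditional law of $z$ is proportional to $z^{sa_e-1}(1+z)^{-sD}dz$. ∎

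Let $\eta(x)=-x\log x$ and $\psi=\Gamma'/\Gamma$. If $X_s$ has law $\mathrm{Beta}(s\alpha,s(\lambda-\alpha))$, then
$$\mathbb E\,\eta(X_s)=\frac\alpha\lambda\big(\psi(1+s\lambda)-\psi(1+s\alpha)\big).$$
Integrating over $s$ gives
$$\exp\Big(-\lambda\int_0^1\mathbb E\,\eta(X_s)\,ds\Big)=\sigma_\lambda(\alpha). \tag{5}$$

### 3.3. Bounds for all graphs

The transfer current theorem [5] states that $\Pr(\gamma\subseteq T)$ is the principal minor $\det Y_\gamma$ of an orthogonal projection $Y$ on $\mathbb R^E$. Its entries are $Y_{ef}=\pm i_f\sqrt{c_e/c_f}$, where $i$ is the unit electrical current between the ends of $e$. In particular $Y_{ee}=\mu_e$.

The next inequalities are known for all matroids [1]. For graphs the proof is short.

**Lemma 3.3.** *We have $\sum_e\eta(\mu_e)\le S\le\sum_e\big(\eta(\mu_e)+\eta(1-\mu_e)\big)$.*

*Proof.* The upper bound is subadditivity of entropy. Hadamard's inequality gives $\Pr(T)=\det Y_T\le\prod_{e\in T}\mu_e$. Taking logarithms and averaging over $T$ gives the lower bound. ∎

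*Proof of (2) and of Thm. 2.1(1).* Insert Lemma 3.3 into (4), and use Lemma 3.2 and (5) with $\lambda=D$. This proves (2). In four dimensions the same calculation gives
$$\frac{P(G)}{H(G)}=\exp\Big(-2\int_0^1\langle\delta\rangle_s\,ds\Big),\qquad \delta=S-\sum_e\eta(\mu_e)\ge0. \tag{6}$$
If $\delta=0$, then Hadamard's inequality is an equality for every $T$, so every $Y_T$ is diagonal. For $\ell\ge2$ the graph is simple, and any two edges lie in a common tree. Then $Y$ would be a diagonal projection, contradicting $0<\mu_e<1$. ∎

### 3.4. The Bethe entropy

Fix a root $r$. For $v\ne r$ let $\pi(v)$ be the first edge on the path in $T$ from $v$ to $r$. Put $p_{e,v}=\Pr(\pi(v)=e)$ and $p_{e,r}=0$. Then
$$p_{e,v}+p_{e,w}=\mu_e\quad\text{for }e=\{v,w\},\qquad\sum_{e\ni v}p_{e,v}=1\quad\text{for }v\ne r. \tag{7}$$
With $b(p)=\eta(p)-\eta(1-p)$, define the Bethe entropy
$$B_r=\sum_{e=\{v,w\}}\big(\eta(1-\mu_e)+b(p_{e,v})+b(p_{e,w})\big).$$
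An edge at $r$ contributes $\eta(\mu_e)$.

The following lemma is a weighted analogue of McKay's bound on the number of spanning trees [9]. The determinant identity in its proof is the weighted Ihara–Bass formula [14].

**Lemma 3.4.** *We have $S\le B_r$.*

*Proof.* For $e=\{v,w\}$ put
$$k_e=\frac{1-\mu_e}{(1-p_{e,v})(1-p_{e,w})},\qquad m_{e,v}=\frac{p_{e,v}(1-p_{e,v})}{1-\mu_e}=p_{e,v}+\frac{p_{e,v}p_{e,w}}{1-\mu_e}.$$
Let $Q(T)=\prod_ek_e\prod_{v\ne r}m_{\pi(v),v}$. Expanding the logarithm gives $-\sum_T\Pr(T)\log Q(T)=B_r$. By Jensen's inequality, $S-B_r\le\log\sum_TQ(T)$. It remains to show $\sum_TQ(T)\le1$.

The directed matrix-tree theorem gives $\sum_TQ(T)=\det M\prod_ek_e$. Here $M$ is indexed by $V\setminus\{r\}$, and by (7)
$$M_{vv}=1+\sum_{e=\{v,w\}}\frac{p_{e,v}p_{e,w}}{1-\mu_e},\qquad M_{vw}=-\sum_{e=\{v,w\}}m_{e,v}.$$
The first sum runs over all edges at $v$, the second over the edges joining $v$ to $w$.

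Consider the arcs $\alpha=(e,v)$ of $G\setminus r$, directed away from $v$, with reversal $\bar\alpha$. Put $z_\alpha=p_\alpha/(1-p_{\bar\alpha})$. Then
$$1-z_\alpha z_{\bar\alpha}=k_e,\qquad \frac{z_\alpha}{k_e}=m_\alpha,\qquad\frac{z_\alpha z_{\bar\alpha}}{k_e}=\frac{p_\alpha p_{\bar\alpha}}{1-\mu_e}.$$
Let $A_{\alpha\alpha'}=z_{\alpha'}$ if $\alpha'\ne\bar\alpha$ starts at the end of $\alpha$, and $A_{\alpha\alpha'}=0$ otherwise. Thus $A=(X_+X_--R)Z$. In this formula $Z=\operatorname{diag}(z)$, the matrix $R$ reverses arcs, $X_+$ records the end of each arc and $X_-$ its start.

The matrix $1+RZ$ consists of $2\times2$ blocks with determinants $k_e$, and $k_e=1$ for edges at $r$. Inverting the blocks yields
$$\det(1-A)=\det(1+RZ)\,\det\big(1-X_-Z(1+RZ)^{-1}X_+\big)=\det M\prod_ek_e .$$

The matrix $A$ is non-negative. By (7), the positive vector $\xi_\alpha=1-p_{\bar\alpha}$ satisfies $A\xi\le\xi$. So $A$ has spectral radius at most one. For $0<t<1$ we obtain
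$$\det(1-tA)=\exp\Big(-\sum_{j\ge1}\frac{t^j\operatorname{tr}A^j}{j}\Big)\le1 .$$
Let $t\to1$. ∎

## 4. Conformal symmetry

### 4.1. Harmonic transformations

Fix an edge $e=\{v,w\}$ with $r\notin e$. Let $\varphi$ be the function on $V$ that is harmonic for $c$ outside $\{v,w\}$, with $\varphi(v)=0$ and $\varphi(w)=1$. Since $G$ has no cut vertex, $0<\varphi<1$ at all other vertices.

By Kirchhoff's formula, $\varphi(x)$ is the probability that $x$ lies in the component of $w$ in a weighted random spanning 2-forest separating $v$ from $w$. Adding $e$ to these forests gives the trees that contain $e$. Therefore
$$p_{e,v}=\mu_e\theta_e,\qquad p_{e,w}=\mu_e(1-\theta_e),\qquad\text{where }\theta_e=\varphi(r). \tag{8}$$
The function $\varphi$ does not depend on $c_e$. By Lemma 3.2 it is independent of $\mu_e$.

We find the law of $\theta_e$ with a Doob transform. It plays the role, in parametric space, of the conformal symmetry behind completion.

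**Lemma 4.1.** *Under $\langle\cdot\rangle_s$ the law of $\theta=\theta_e$ is a mixture of probability densities proportional to*
$$[\theta(1-\theta)]^{sD-1}\prod_{x\in V}U_x^{-s\kappa_x},\qquad U_x=(1-\theta)(1-\varphi^0(x))+\theta\varphi^0(x), \tag{9}$$
*with constants $\varphi^0(x)\in[0,1]$. Moreover, for $k=0,1,2,\dots$,*
$$(k+sD)\langle\theta^k\rangle_s-(k+2sD)\langle\theta^{k+1}\rangle_s=s\sum_x\kappa_x\big\langle\theta^k(\varphi(x)-\theta)\big\rangle_s. \tag{10}$$

*Proof.* For $t\in\mathbb R$ put $u=1-\varphi+\exp(t)\varphi$. Define $(\tau_tc)_f=u_xu_{x'}c_f$ for each edge $f=\{x,x'\}$.

Let $L_0$ be the Laplacian matrix restricted to $V\setminus\{v,w\}$. Because $u$ is harmonic, $\tau_t$ replaces $L_0$ by $\operatorname{diag}(u)L_0\operatorname{diag}(u)$. It also replaces $\varphi$ by $\exp(t)\varphi/u$. It follows that $\tau_t$ is a flow. The flow commutes with rescaling $c$, and it shifts $\log(\theta/(1-\theta))$ by $t$.

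We claim that the flow preserves $dy$. Its generator is $\dot y_f=\varphi(x)+\varphi(x')$. Let $\mathcal G=L_0^{-1}$, extended by zero to $v$ and $w$. Differentiating the harmonic equation gives
$$\partial\varphi/\partial y_f=-c_f\big(\varphi(x)-\varphi(x')\big)\,\mathcal G(\mathbf 1_x-\mathbf 1_{x'}).$$
So the divergence of the generator is
$$-\sum_{f=\{x,x'\}}c_f\big(\varphi(x)-\varphi(x')\big)(\mathcal G_{xx}-\mathcal G_{x'x'}).$$
After collecting terms, the coefficient of $\mathcal G_{xx}$ is minus the Laplacian of $\varphi$ at $x$. It vanishes for $x\ne v,w$, while $\mathcal G_{vv}=\mathcal G_{ww}=0$. The claim follows from Liouville's theorem.

We have $\Psi=C\det L_0$, where $C=\sum_{f=\{v,x\}}c_f\varphi(x)$ is the effective conductance between $v$ and $w$. The flow multiplies $C$ by $\exp t$, and hence $\Psi$ by $\exp(-t)\prod_{x\in V}u_x^2$. So it multiplies the density $\exp(s\,a\cdot y)\Psi^{-sD}$ by
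$$\exp(sDt)\prod_xu_x^{-s\kappa_x}.$$

Every orbit meets the hypersurface $\theta=1/2$ exactly once. Start the flow there, and call the initial harmonic function $\varphi^0$. By invariance, $dy$ is the product of $dt$ and a measure on this hypersurface. Along the orbit,
$$\exp t=\frac{\theta}{1-\theta},\qquad dt=\frac{d\theta}{\theta(1-\theta)},\qquad u_x=\frac{U_x}{1-\theta}.$$
With $\sum_x\kappa_x=2D$ we obtain (9) as the conditional density on the orbit.

On the orbit we also have $\varphi(x)=\theta\varphi^0(x)/U_x$, and therefore $\theta(1-\theta)\,\partial_\theta\log U_x=\varphi(x)-\theta$. Multiply (9) by $\theta^{k+1}(1-\theta)$, differentiate, and integrate over $(0,1)$. The boundary terms vanish because (9) is integrable and behaves like a power at each end. Averaging over orbits gives (10). ∎

### 4.2. The lower bound

*Proof of (3).* Let $r\notin e$. For fixed $\mu$ the function
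$$f_\mu(\theta)=b(\mu\theta)+b(\mu(1-\theta))$$
is symmetric about $1/2$. It is also concave. Indeed, $b''(p)=1/(1-p)-1/p$, so $b''(p)+b''(p')\le0$ whenever $p+p'\le1$. Thus $f_\mu$ decreases with $|\theta-1/2|$.

If all $\kappa_x\ge0$, the product $W(\theta)=\prod_xU_x^{-s\kappa_x}$ is log-convex, hence convex. Thus $W(\theta)+W(1-\theta)$ increases with $|\theta-1/2|$. By symmetry, this sum may replace $W$ when we average $f_\mu$ against (9). Chebyshev's inequality for oppositely ordered functions now gives
$$\langle f_\mu(\theta_e)\rangle_s\le\mathbb E\,f_\mu(\theta^*),\qquad\theta^*\sim\mathrm{Beta}(sD,sD).$$

Take $\theta^*$ independent of $\mu_e$. By the product rule for beta variables, $p=\mu_e\theta^*$ has law $\mathrm{Beta}(sa_e,s(2D-a_e))$. Since $\theta_e$ is independent of $\mu_e$, the mean contribution of $e$ to $B_r$ is at most
$$\Lambda_s(a_e)=\mathbb E\big[\eta(1-\mu_e)+2\eta(p)-2\eta(1-p)\big].$$
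Equation (5), with $\lambda=D$ and $\lambda=2D$, gives
$$\exp\Big(-D\int_0^1\Lambda_s(a)\,ds\Big)=\rho(a). \tag{11}$$
An edge at $r$ contributes $\eta(\mu_e)$ to $B_r$, and so gives the factor $\sigma_D(a_e)$. Now (3) follows from (4) and Lemma 3.4. ∎

## 5. Large loop orders

From now on we work in four dimensions. In particular $\mu_e\sim\mathrm{Beta}(s,s)$ and $\langle\mu_e\rangle_s=1/2$.

### 5.1. Subdivided wheels

A graph with $N=2n-2$ is primitive if and only if every proper vertex subset $X$ with $|X|\ge2$ spans at most $2|X|-3$ edges. Wheels have this property.

The property is preserved if we subdivide an edge and join the new vertex to a third vertex. To see this, let $X$ be a proper subset with $|X|\geq3$ that contains the new vertex. That vertex adds at most two edges to $X$, or else it adds three and the subdivided edge is lost. The remaining cases are immediate.

*Proof of Thm. 2.1(2).* Start from the wheel with $m$ spokes, and let $r$ be a rim vertex. Subdivide each of the $m-1$ spokes that miss $r$ by $m$ new vertices, and join all new vertices to $r$. The result is primitive with $\ell=m^2$.

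Let $h(\theta)=\eta(\theta)+\eta(1-\theta)$. The tree $T$ is determined by the edges $\pi(v)$, so $S\le\sum_{e,v}\eta(p_{e,v})$. By (8) this says $\delta\le\sum_{e\not\ni r}\mu_eh(\theta_e)$. Independence and concavity give
$$2\langle\delta\rangle_s\le\sum_{e\not\ni r}h(\langle\theta_e\rangle_s).$$

On a subdivided spoke, take $v$ in (8) to be the end nearer to the hub. For consecutive edges $e,e'$ on the spoke, the mean of (7) at their common vertex reads
$$\tfrac12+\tfrac12(1-\langle\theta_e\rangle_s)+\tfrac12\langle\theta_{e'}\rangle_s=1 .$$
So $\langle\theta_e\rangle_s$ has a constant value $t_j$ along the $j$th spoke. At the hub, (7) gives $\sum_jt_j=1$. Since $\eta(1-t)\le t$, we get $\sum_jh(t_j)\le1+\log m$.

Each subdivided spoke has $m+1$ edges, and $m-2$ rim edges miss $r$. Hence
$$2\langle\delta\rangle_s\le(m+1)(1+\log m)+(m-2)\log2\le(m+1)\log(6m).$$
The claim follows from (6). ∎

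### 5.2. Scales

For a vertex $v$ let $o_v=\max_{e\ni v}y_e-\min_{e\ni v}y_e$. The next lemma uses the power counting by external legs that is familiar from [6].

**Lemma 5.1.** *For every $\phi^4$ graph, $\langle\sum_vo_v\rangle_s\le18N/s$.*

*Proof.* Let $\emptyset\ne\gamma\subsetneq E$. Consider a component of $\gamma$ with $n'\ge2$ vertices and $N'$ edges. It has $\omega'=2n'-2-N'\ge1$. At most $4n'-2N'=2\omega'+4\le6\omega'$ of its vertices meet an edge outside $\gamma$. Applying this to each $\gamma_t$ gives $\sum_vo_v\le6\int\omega(\gamma_t)\,dt$.

The density of $\langle\cdot\rangle_s$ is proportional to $\exp(-F)$ with $F=s(2\log\Psi-\sum_ey_e)$. Integration by parts gives $\langle y\cdot\nabla F\rangle_s=N-1$. On the other hand, by (1),
$$\frac{y\cdot\nabla F}s=2\log\Psi-2S-\sum_ey_e\ge\int\omega(\gamma_t)\,dt-2N\log2 .$$
So the mean of $\int\omega(\gamma_t)\,dt$ is at most $N/s+2N\log2\le3N/s$. ∎

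### 5.3. The upper bound in $\phi^4$ theory

*Proof of the upper bound in Thm. 2.1(3).* Let $1/2\le s\le1$. Call $e=\{v,w\}$ *good* if $o_v,o_w\le K$ and $\mu_e\le1-1/K$. By Lemmas 3.2 and 5.1 and Markov's inequality, there is an absolute constant $K$ for which the expected number of good edges is at least $N/2$.

Let $e$ be good, and send a unit current from $v$ to $w$. The edge $e$ carries $\mu_e$, so some other edge $f$ at $v$ carries at least $1/(3K)$. Hence
$$Y_{ef}^2\ge\exp(-K)/(9K^2).$$
The probability of an edge is at least its conductance divided by the total conductance at one of its ends. We apply this to $e$ in $G$, and then to $f$ in $G/e$, where $f$ is not a self-loop because $G$ is simple. This gives
$$\Pr(e,f\in T)\ge\exp(-3K)/24 .$$

Each good edge thus provides a pair $\{e,f\}$. A pair meets at most 14 such pairs, itself included. So we can select disjoint pairs that make up at least $1/14$ of them. Fischer's determinant inequality gives
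$$\Pr(T)\le\prod_{e\in T}\mu_e\prod_{\substack{\{e,f\}\subseteq T\\ \text{selected}}}\Big(1-\frac{Y_{ef}^2}{\mu_e\mu_f}\Big).$$
Taking logarithms and averaging over $T$, we find
$$\delta\ge\sum_{\text{selected}}\Pr(e,f\in T)\,Y_{ef}^2 .$$
Thus $\langle\delta\rangle_s\ge c_0N$ for $1/2\le s\le1$, with an absolute constant $c_0>0$. Equation (6) gives the claim with $q=\exp(-2c_0)$. ∎

### 5.4. Expanders

There are 4-regular Ramanujan graphs $\overline G$ whose girth $g$ tends to infinity [10]. Their spectral gap gives a fixed $\chi_0>0$ such that every set $X$ containing at most half of the vertices has at least $\chi_0|X|$ boundary edges.

For large $g$, a set with $2\le|X|<6/\chi_0$ induces a forest and has at least $2|X|+2$ boundary edges. So every cut with at least two vertices on each side has at least six edges. By the criterion in Sect. 5.1, deleting a vertex from $\overline G$ gives a $\phi^4$ graph $G$. In $G$ we have
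$$|\partial X|\ge\max(1,\chi_0|X|-4)\ge\chi|X|\qquad\text{for }0<|X|\le n/2, \tag{12}$$
with $\chi=\chi_0/5$.

We prove Thm. 2.1(4) for this sequence. In the next two lemmas $s$ is fixed, and implied constants may depend on $s$ and $\chi$.

Normalize $y$ so that the function $\hat y(v)=\max_{e\ni v}y_e$ has median zero. Summing (12) over level sets gives
$$\chi\sum_v|\hat y(v)|\le\sum_{\{v,w\}\in E}|\hat y(v)-\hat y(w)|\le4\sum_vo_v .$$
Also $|y_e|\le|\hat y(v)|+o_v$ for $v\in e$. Lemma 5.1 therefore implies
$$\langle\|y\|_1\rangle_s=O(N). \tag{13}$$

We first show that Lemma 3.4 is asymptotically an equality. We use Gurvits's theorem [7]: for a non-negative square matrix $A$ and a doubly stochastic matrix $Q$ that vanishes wherever $A$ does,
$$\log\operatorname{per}A\ge\sum_{i,j}\big(Q_{ij}\log A_{ij}+b(Q_{ij})\big). \tag{14}$$

**Lemma 5.2.** *We have $\frac1n\sum_r\langle B_r\rangle_s=\langle S\rangle_s+o(N)$.*

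*Proof.* Let $\Xi_r$ be the sum of $\prod_vc_{\pi(v)}$ over all injective maps $\pi:V\setminus\{r\}\to E$ with $v\in\pi(v)$.

We apply (14) to a matrix with rows indexed by $E$. It has a column for each $v\ne r$, with entries $c_e$ if $v\in e$ and zero otherwise. It has $\ell$ further columns of ones. Its permanent is $\ell!\,\Xi_r$. Take $Q_{ev}=p_{e,v}$ in the first columns and $(1-\mu_e)/\ell$ in the others. This is doubly stochastic by (7) and $\sum_e(1-\mu_e)=\ell$. With $\eta(1-x)\le x$ and Stirling's bound we get
$$\log\Xi_r\ge B_r+\mu\cdot y-1-\log\ell. \tag{15}$$

Next we compare $\Xi_r$ with $\Psi$. The image of a map $\pi$ consists of a tree containing $r$ and at most $n/g$ unicyclic components. Delete from each cycle an edge with minimal $y_e$. The deleted values have sum at most $\|y\|_1/g$. We obtain a spanning forest $F$ in which every component not containing $r$ has at least $g$ vertices.

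Complete $F$ to a spanning tree $T$ by Kruskal's algorithm, in order of decreasing $y_e$. The number of added edges with $y_e\le t$ equals the number of components of $F\cup\gamma_t$ that miss $r$. Put $N_t=N-|\gamma_t|$. By (12), at most $2N_t/(\chi g)$ of these components have at most $n/2$ vertices.

There is at most one larger component. If it misses $r$, then $r$ lies in a component of $(V,\gamma_t)$ with at most $n/2$ vertices. Let $\epsilon_r(t)$ be the indicator of this last condition. By (12), $\sum_r\epsilon_r(t)\le2N_t/\chi$.

Since $\int_{-\infty}^0N_t\,dt\le\|y\|_1$, it follows that
$$\sum_vy_{\pi(v)}\le\sum_{e\in T}y_e+\Delta_r,\qquad\Delta_r=\Big(1+\frac2\chi\Big)\frac{\|y\|_1}g+\int_{-\infty}^0\epsilon_r(t)\,dt .$$
The average of $\Delta_r$ over $r$ is $O(\|y\|_1/g)$.

We recover $\pi$ from $T$ by deleting at most $n/g$ edges, adding at most $n/g$ edges, and orienting at most $n/g$ cycles. So each $T$ arises from $\exp(o(N))$ maps, and
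$$\log\Xi_r\le\log\Psi+\Delta_r+o(N).$$
With (15) this gives $B_r\le S+\Delta_r+o(N)$. Now average over $r$, and use (13) and Lemma 3.4. ∎

The second lemma shows that the right hand side of (10) is small for most edges.

**Lemma 5.3.** *Let $i$ be the unit electrical current from a vertex $x$ to $r$. Then $\langle\sum_e|i_e|\rangle_s=o(N)$, uniformly in $x$ and $r$.*

*Proof.* Fix a small $\varepsilon>0$ and a large $K$. Call an edge *regular* if $|y_e|\le K$. By (13), at most $\varepsilon n$ edges are irregular, except on an event of probability $O(1/(K\varepsilon))$. Assume that we are outside this event.

Let $U$ be the potential of the current, and put $j=\lceil2\varepsilon n/\chi\rceil$. Let $t_-$ and $t_+$ be the $j$th smallest and the $j$th largest values of $U$, and put $\Delta=t_+-t_-$. Let $\tilde U$ be $U$ truncated to $[t_-,t_+]$, and write $\nabla_e$ for the difference along $e$.

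By (12), each level in $(t_-,t_+)$ is crossed by at least $\varepsilon n$ regular edges. The edges that cross a generic such level carry total current one, all in the same direction. Therefore
$$\sum_{e\ \rm regular}|\nabla_e\tilde U|\ge\varepsilon n\Delta,\qquad\sum_ec_e|\nabla_e\tilde U|^2\le\sum_e|i_e|\,|\nabla_e\tilde U|=\Delta .$$
The Cauchy–Schwarz inequality gives $\Delta\le N\exp(K)/(\varepsilon n)^2$.

A regular edge whose two potentials lie in $[t_-,t_+]$ carries current at most $\exp(K)\Delta$. Together these edges contribute at most $4\exp(2K)/\varepsilon^2$. There are $O(\varepsilon n)$ other edges, and $|i_e|\le1$ always. Thus
$$\limsup\frac1N\Big\langle\sum_e|i_e|\Big\rangle_s=O(\varepsilon)+O\big(1/(K\varepsilon)\big).$$
Let $K\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Thm. 2.1(4).* Let $\varphi$ be the harmonic function of an edge $e\not\ni r$, as in Sect. 4.1. By reciprocity, the unit current from $x$ to $r$ satisfies $|i_e|=\mu_e|\varphi(x)-\theta_e|$. Independence gives
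$$\langle|\varphi(x)-\theta_e|\rangle_s=2\langle|i_e|\rangle_s .$$

Average (10) over all pairs $(r,e)$ with $r\notin e$. We have $\kappa_x\ge0$ and $\sum_x\kappa_x=4$, so by Lemma 5.3 the right hand side tends to zero. The averaged moments $M_k$ of $\theta_e$ therefore satisfy
$$(k+2s)M_k-(k+4s)M_{k+1}\to0,\qquad M_0=1 .$$
By induction on $k$, they converge to the moments of $\mathrm{Beta}(2s,2s)$. So the averaged law of $\theta_e$ converges weakly to the law of $\theta^*$ in Sect. 4.2.

The function $b$ is continuous, $\mu_e$ is independent of $\theta_e$, and at most four edges meet $r$. Hence $\frac1{nN}\sum_r\langle B_r\rangle_s\to\Lambda_s(1)$. By Lemma 5.2, $\langle S\rangle_s/N\to\Lambda_s(1)$ for every $s\in(0,1]$.

Since $0\le S/N\le\log2$, we may pass to the limit in (4). With (11) we obtain $(P/\mathcal H)^{1/N}\to\rho(1)=3^{-1/2}$. As $N=2\ell$, this is $(P/H)^{1/\ell}\to2/3$. ∎

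### 5.5. The $\beta$ function

Up to an overall sign, the primitive contribution $\beta^{\rm prim}_\ell$ to the $\ell$ loop $\beta$ function of $\phi^4$ theory is a sum of periods with positive rational coefficients. Let $\beta^H_\ell$ be the rational number obtained by replacing each period by its Hepp period. Theorem 2.1 gives, for all $\ell\ge4$,
$$\left(\tfrac23\right)^{\ell-2}\beta^H_\ell\le\beta^{\rm prim}_\ell\le q^\ell\beta_\ell^H<\beta^H_\ell .$$
At eight loops this confines $\beta_8^{\rm prim}$ to an interval whose ends differ by the factor $729/64<11.4$.

These are bounds on the primitive part only. They do not give the exact eight loop coefficient in the minimal subtraction scheme. We have also not determined the best constant $q$ for $\phi^4$ graphs.
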